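\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\newcommand{\con}{/}

\title[Hyperplanes in round matroids]{The Number of Hyperplanes in a Round Matroid with no $U_{2,n}$-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We disprove a conjecture of Brown and Nelson by constructing, for all $\ell \ge 40$ and $r \ge 9$, a round rank-$r$ matroid with no $U_{2,\ell+2}$-minor and more than $\frac{\ell^r-1}{\ell-1}$ hyperplanes. For large $r$, this bound can be exceeded by a factor exponential in $\ell$. On the other hand, we prove that every round rank-$r$ matroid with no $U_{2,\ell+2}$-minor has at most $c^r$ hyperplanes, where $c$ depends only on $\ell$. Without roundness our construction gives $\ell^{(2-o(1))r}$ hyperplanes, improving on the known exponent $3r/2$.
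\end{abstract}
\maketitle

\section{Introduction}

Write $h(M)$ for the number of hyperplanes of a matroid $M$, and $\cU(\ell)$ for the class of matroids without a $U_{2,\ell+2}$-minor. A matroid is \emph{round} if no two hyperplanes cover its ground set; this is the strongest form of vertical connectivity. Brown and Nelson [\ref{bn}] made the following conjecture:

\begin{conjecture}\label{roundconj}
Let $\ell \ge 2$ be an integer. Every round matroid $M \in \cU(\ell)$ of sufficiently large rank $r$ satisfies $h(M) \le \frac{\ell^r-1}{\ell-1}$.
\end{conjecture}

Equality holds for $\PG(r-1,\ell)$ when $\ell$ is a prime power, and for a Dowling geometry [\ref{dowling}] over a group of order $\ell-1$ for every $\ell$. Our main theorem shows that the conjecture is nevertheless false, and that no factor polynomial in $\ell$ can repair it:

\begin{theorem}\label{main}
Let $\ell$ and $r$ be integers.
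\begin{enumerate}
\item If $\ell \ge 40$ and $r \ge 9$, then there is a round rank-$r$ matroid $M \in \cU(\ell)$ with $h(M) > \frac{\ell^r-1}{\ell-1}$.
\item If $\ell \ge 128$ and $r \ge \ell/32$, then there is a round rank-$r$ matroid $M \in \cU(\ell)$ with $h(M) \ge 3^{\ell/64}\ell^{r-3}$.
\end{enumerate}
\end{theorem}

Conjecture~\ref{roundconj} grew out of a conjecture of Bonin (see [\ref{oxley}, p.~582]) that, for a prime power $q$, projective geometries have the most flats of each rank among the matroids of a given rank in $\cU(q)$. Nelson [\ref{nelson}] proved this for flats of a fixed rank in matroids of large rank. The same paper presents rank-$3$ counterexamples due to Blokhuis, obtained from an affine plane by breaking every line of one parallel class into two-point lines; see also [\ref{gn}]. Brown and Nelson [\ref{bn}] glued such planes together to obtain rank-$r$ matroids in $\cU(\ell)$ with $(c\ell)^{3r/2}$ hyperplanes, for large $r$ and $\ell$ and an absolute constant $c > 0$. Those matroids are not $3$-connected, which led to Conjecture~\ref{roundconj}.

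In the other direction, the best published bound that we know of, even for round matroids, is $h(M) \le \ell^{r(r-1)}$. We show that roundness does force a bound that is exponential in $r$. A weaker hypothesis suffices: call $M$ \emph{$b$-round} if no cocircuit of $M$ has rank less than $r(M)-b$. The round matroids are exactly the $0$-round ones.

\begin{theorem}\label{upper}
Let $\ell \ge 2$ and $b \ge 0$ be integers, and let $c = (\ell+1)^{4(\ell+1)^3+2(\ell+1)b}$. Every $b$-round matroid $M \in \cU(\ell)$ satisfies $h(M) \le c^{r(M)}$.
\end{theorem}

Our construction also improves the lower bound when no connectivity is required. Logarithms are to base $2$.

\begin{theorem}\label{general}
Let $\ell$ and $r$ be integers.
\begin{enumerate}
\item If $r \ge 3$ and $\ell \ge 4r$, then there is a rank-$r$ matroid $M \in \cU(\ell)$ with $h(M) \ge (16r)^{-r}\ell^{2r-3}$.
\item If $\ell \ge 32$ and $r \ge \log \ell$, then there is a rank-$r$ matroid $M \in \cU(\ell)$ with $h(M) \ge \bigl(\frac{\ell^2}{64\log \ell}\bigr)^{r-\log \ell}$.
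\end{enumerate}
\end{theorem}

A rank-$r$ matroid in $\cU(\ell)$ with $n$ points has at most $(\ell+1)\binom{n}{r-2}$ hyperplanes. The exponent $2r-3$ is therefore best possible for matroids with $O(\ell^2)$ points, such as those we construct for (1). We do not know whether it is best possible in general.

We take two ideas from [\ref{nelson}]. The first is the construction of Blokhuis. We carry it out in arbitrary rank, with graphs of polynomials in place of lines, to obtain a matroid $N$ with very many small hyperplanes. We then attach a large clique to $N$ in such a way that the result is round, and each unit of added rank multiplies the number of these hyperplanes by exactly $\ell$ while creating no line minor with more than $\ell+1$ points. The second is the $b$-round hypothesis in Theorem~\ref{upper}, a lower bound on the ranks of cocircuits that every contraction inherits.

Theorems~\ref{main} and~\ref{upper} leave the base of the exponential undetermined. We expect that Conjecture~\ref{roundconj} is wrong only by a factor independent of the rank:

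\begin{conjecture}
For each integer $\ell \ge 2$ there is a constant $C$ such that every round matroid $M \in \cU(\ell)$ satisfies $h(M) \le C\ell^{r(M)}$.
\end{conjecture}

\section{Preliminaries}

Terminology not explained here is as in Oxley [\ref{oxley}]. The \emph{corank} of a flat $F$ of $M$ is $r(M)-r_M(F)$, and a \emph{coline} is a flat of corank $2$. We need the following theorem of Kung [\ref{kung}].

\begin{theorem}\label{kungthm}
For $\ell \ge 2$, a rank-$r$ matroid in $\cU(\ell)$ has at most $\frac{\ell^r-1}{\ell-1}$ points.
\end{theorem}

The next lemma collects some elementary facts.

\begin{lemma}\label{basic}
Let $\ell \ge 2$ and $b \ge 0$ be integers, and let $M$ be a matroid of rank $r$.
\begin{enumerate}
\item\label{b1} $M \in \cU(\ell)$ if and only if each coline of $M$ is contained in at most $\ell+1$ hyperplanes.
\item\label{b2} If $M \in \cU(\ell)$, then $h(M) \le \ell^{r(r-1)}$.
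\item\label{b3} If $M$ is $b$-round, then so is $M \con C$ for every $C \subseteq E(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every loopless rank-$2$ minor of $M$ is a restriction of $M \con K$ for some coline $K$, and the points of $M \con K$ correspond to the hyperplanes containing $K$. This gives (\ref{b1}). A hyperplane is the closure of $r-1$ points, so (\ref{b2}) follows from Theorem~\ref{kungthm}. For (\ref{b3}), a cocircuit $D$ of $M \con C$ is a cocircuit of $M$, and $r_{M \con C}(D) \ge r_M(D)-r_M(C) \ge r(M \con C)-b$.
\end{proof}

We will define matroids by listing their flats, and check the flat axioms in the following form.

\begin{lemma}\label{flats}
Let $\cL$ be a collection of subsets of a finite set $E$ that contains $E$ and is closed under intersection. For $F \in \cL$ and $e \in E-F$, let $F_e$ be the smallest member of $\cL$ containing $F \cup \{e\}$. Suppose that $d: \cL \to \mathbb{Z}$ satisfies $d(E) = 0$, and $d(F_e) = d(F)-1$ for all such $F$ and $e$. Then $\cL$ is the set of flats of a matroid on $E$ in which each $F \in \cL$ has corank $d(F)$.
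\end{lemma}
\begin{proof}
If $F,G \in \cL$ and $F \subsetneq G$, then $G$ is reached from $F$ by one or more steps of the form $F \mapsto F_e$, so $d(G) < d(F)$. It follows that $F_{e'} = F_e$ whenever $e' \in F_e-F$. Hence the sets $F_e$ are the minimal members of $\cL$ that properly contain $F$, and the sets $F_e-F$ partition $E-F$. Thus $\cL$ satisfies the flat axioms. Every maximal chain from $F$ to $E$ has length $d(F)$, so $d$ is the corank.
\end{proof}

\section{Geometry}

In this section we build matroids of small rank with many hyperplanes. The first lemma breaks up some hyperplanes of a representable matroid without disturbing the flats of lower rank. It is a simple instance of the erections studied by Crapo [\ref{crapo}].

\begin{lemma}\label{free}
Let $q$ be a prime power and $k \ge m \ge 3$ be integers. Let $N_0$ be a $\GF(q)$-representable matroid of rank $m$, and let $\cF$ be a set of hyperplanes of $N_0$. Suppose that $N_0|H$ is uniform and $|H| \le k$ for each $H \in \cF$, and that distinct members of $\cF$ share at most $m-3$ elements. Then there is a rank-$m$ matroid $N \in \cU(q+k-m+1)$ on $E(N_0)$ such that
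\begin{enumerate}
\item $N$ and $N_0$ have the same flats of each rank up to $m-2$, and
\item the hyperplanes of $N$ are the hyperplanes of $N_0$ that are not in $\cF$, together with the $(m-1)$-element subsets of members of $\cF$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cL$ consist of the flats of $N_0$ that are not in $\cF$ and the $(m-1)$-element subsets of members of $\cF$. For $F \in \cL$ let $d(F) = m-r_{N_0}(F)$. A subset of a member of $\cF$ with at most $m-2$ elements is a flat of $N_0$ of rank at most $m-2$. It follows that $\cL$ is closed under intersection.

Let $F \in \cL$ and $e \notin F$. If $d(F) = 1$, then no member of $\cL$ other than $E(N_0)$ properly contains $F$, so $F_e = E(N_0)$. Suppose that $d(F) \ge 2$, so $F$ is a flat of $N_0$, and let $G = \cl_{N_0}(F \cup \{e\})$. If $G \notin \cF$, then $F_e = G$. If $G \in \cF$, then $|F| = m-2$ and $F_e = F \cup \{e\}$. In every case $d(F_e) = d(F)-1$, so Lemma~\ref{flats} gives a rank-$m$ matroid $N$ satisfying (1) and (2).

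A coline $K$ lies in at most $q+1$ hyperplanes of $N_0$. Since $|K| \ge m-2$, at most one of these belongs to $\cF$, and that one is replaced by at most $k-(m-2)$ hyperplanes of $N$ containing $K$. So $K$ lies in at most $q+k-m+2$ hyperplanes of $N$, and Lemma~\ref{basic}(\ref{b1}) completes the proof.
\end{proof}

We apply this lemma twice, with the following notation. Let $q$ be a prime power and let $3 \le m \le q$. Fix a basis $u_0, \dotsc, u_{m-2},v$ of $\GF(q)^m$, and identify each nonzero vector with the point of $\PG(m-1,q)$ that it spans. For $x,y \in \GF(q)$ let
\[p(x,y) = u_0 + xu_1 + \dotsb + x^{m-2}u_{m-2} + yv,\]
and let $P$ be the set of these $q^2$ points. Note that $P$ spans $\PG(m-1,q)$.

For a polynomial $f = \sum_i f_ix^i$ over $\GF(q)$ of degree at most $m-3$, let $\phi_f$ be the linear functional with $\phi_f(v) = 1$ and $\phi_f(u_i) = -f_i$ for $0 \le i \le m-2$. Then $\phi_f(p(x,y)) = y-f(x)$, so the points of $P$ in $\ker \phi_f$ form the set
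\[\Gamma_f = \{p(x,f(x)) : x \in \GF(q)\}.\]
The point $u_{m-2}$ is also in $\ker\phi_f$. Projection along $v$ is injective on $\ker\phi_f$, and takes $\Gamma_f \cup \{u_{m-2}\}$ to the vectors $(1,x,\dotsc,x^{m-2})$ and $(0,\dotsc,0,1)$. By the Vandermonde determinant, any $m-1$ of these are independent. Thus $\Gamma_f \cup \{u_{m-2}\}$ is a $U_{m-1,q+1}$-restriction of $\PG(m-1,q)$.

When $m = 3$, the next lemma is the construction of Blokhuis.

\begin{lemma}\label{plain}
Let $q$ be a prime power and $3 \le m \le q$. There is a rank-$m$ matroid $N \in \cU(2q-m+1)$ with $h(N) \ge q^{m-2}\binom{q}{m-1}$. Moreover, some element of $N$ is avoided by at least $\frac12 q^{m-2}\binom{q}{m-1}$ hyperplanes.
\end{lemma}
\begin{proof}
Let $N_0 = \PG(m-1,q)|P$, and let $\cF$ consist of the $q^{m-2}$ sets $\Gamma_f$ with $\deg f \le m-3$. Two distinct such polynomials agree in at most $m-3$ places, so Lemma~\ref{free} applies with $k = q$. In the resulting matroid $N$, the $(m-1)$-element subsets of the sets $\Gamma_f$ are distinct hyperplanes. Those arising from the $(q-1)q^{m-3}$ polynomials with $f(0) \ne 0$ avoid $p(0,0)$.
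\end{proof}

To make such a matroid round, we need somewhere to attach a clique. Let $S$ be a finite set. A \emph{clique map} from $S$ to a matroid $N$ is a function $\tau$ that assigns an element $\tau(ss')$ of $N$ to each two-element subset $ss'$ of $S$, so that
\[\tau(ss'') \in \cl_N(\{\tau(ss'),\tau(s's'')\})\]
for all distinct $s,s',s'' \in S$. We do not require $\tau$ to be injective. It is \emph{spanning} if its image spans $N$. Set
\[w(q,m) = (q-3)(q-4)\dotsm(q-m+1)\binom{q}{m-1},\]
where there are $m-3$ factors before the binomial coefficient.

\begin{lemma}\label{gadget}
Let $q$ be a prime power, and let $m$ and $\ell$ be integers with $4 \le m \le q$ and $2q-m+2 \le \ell \le mq$. There is a rank-$m$ matroid $N \in \cU(\ell)$, and a spanning clique map from an $\ell$-element set to $N$, whose image is disjoint from at least $w(q,m)$ hyperplanes of $N$.
\end{lemma}
\begin{proof}
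Let $t = u_{m-2}$, choose $\alpha \in \GF(q)-\{0,1\}$, and set
\[c_1 = 0, \quad c_2 = v, \quad c_3 = u_{m-3}+\alpha v, \quad c_{i+4} = u_i \quad (0 \le i \le m-4).\]
The vectors $t,c_2,\dotsc,c_m$ form a basis, so the $m$ cosets $c_i + \GF(q)t$ are disjoint. Since $m+1 \le \ell \le mq$, their union has an $\ell$-element subset $S$ containing $t,c_1,\dotsc,c_m$. For distinct $s,s' \in S$, let $\tau(ss')$ be the point spanned by $s-s'$. Let $T$ be the image of $\tau$, and let $N_0 = \PG(m-1,q)|(P \cup T)$. Then $\tau$ is a clique map to $N_0$. It is spanning, because $T$ contains $t,c_2,\dotsc,c_m$.

Call a polynomial $f$ \emph{good} if $\deg f \le m-4$ and the values $\phi_f(c_1), \dotsc, \phi_f(c_m)$ are distinct. These values are $0,1,\alpha,-f_0,\dotsc,-f_{m-4}$, so there are $(q-3)(q-4)\dotsm(q-m+1)$ good polynomials.

Let $f$ be good. Each point of $T-\{t\}$ is spanned by a vector $c_i-c_j+\lambda t$ with $i \ne j$, on which $\phi_f$ is nonzero. So $t$ is the only point of $T$ in $\ker \phi_f$. Hence $\Gamma_f \cap T = \varnothing$, and $H_f = \Gamma_f \cup \{t\}$ is a hyperplane of $N_0$ with $N_0|H_f \cong U_{m-1,q+1}$. Distinct good polynomials agree in at most $m-4$ places, so the corresponding hyperplanes share at most $m-3$ elements.

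Apply Lemma~\ref{free} to these hyperplanes with $k = q+1$, to obtain $N \in \cU(2q-m+2) \subseteq \cU(\ell)$. Since $m \ge 4$, the matroids $N$ and $N_0$ have the same points and lines, so $\tau$ is a clique map to $N$. Every hyperplane of $N$ is contained in a hyperplane of $N_0$, so $\tau$ is still spanning. Finally, the $(m-1)$-element subsets of the sets $\Gamma_f$ with $f$ good are $w(q,m)$ distinct hyperplanes of $N$, all disjoint from $T$.
\end{proof}

\section{Cliques}

We now enlarge the clique described by a clique map. The matroid below is essentially a generalised parallel connection, in the sense of Brylawski [\ref{brylawski}], of $N$ with a projection of a complete graphic matroid. We define it directly, since we need to know all of its flats.

\begin{lemma}\label{attach}
Let $\ell \ge 2$, let $N \in \cU(\ell)$ have rank $m$, and let $\tau$ be a spanning clique map from an $\ell$-element set $S$ to $N$. Suppose that $w$ hyperplanes of $N$ are disjoint from the image of $\tau$. Then for each integer $r \ge m$ there is a round rank-$r$ matroid $M \in \cU(\ell)$ with $h(M) \ge w\ell^{r-m}$.
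\end{lemma}
\begin{proof}
Let $U$ be a set of $r-m$ new vertices and let $X = S \cup U$. Let $A$ be the set of two-element subsets of $X$ that meet $U$, and let $E$ be the disjoint union of $E(N)$ and $A$.

Each flat $F$ of $N$ defines a relation on $S$, in which distinct $s$ and $s'$ are related if and only if $\tau(ss') \in F$. As $\tau$ is a clique map, this is an equivalence relation. A pair $(F,\sim)$ is \emph{admissible} if $F$ is a flat of $N$ and $\sim$ is an equivalence relation on $X$ whose restriction to $S$ is the relation defined by $F$. For such a pair, let
\[[F,\sim] = F \cup \{xx' \in A : x \sim x'\}.\]
This set determines the pair. A class of $\sim$ is \emph{free} if it is disjoint from $S$. Let $d([F,\sim])$ be the number of free classes plus the corank of $F$ in $N$.

\begin{claim}\label{ismatroid}
The sets $[F,\sim]$ are the flats of a rank-$r$ matroid $M$ on $E$, with corank function $d$. The flats covering $[F,\sim]$ are obtained in the following two ways:
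\begin{enumerate}[(a)]
\item replace $F$ by a flat $F'$ of $N$ that covers $F$, and merge the non-free classes as dictated by the relation that $F'$ defines on $S$; or
\item keep $F$, and merge two classes of which at least one is free.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of claim:]
Intersecting two admissible pairs coordinatewise gives an admissible pair, so the sets $[F,\sim]$ are closed under intersection. The set $E$ is among them, and $d(E) = 0$. Each of (a) and (b) produces an admissible pair and lowers $d$ by exactly one.

Let $e \in E-[F,\sim]$. We find the smallest set of the given form that contains $[F,\sim]$ and $e$. If $e \in E(N)$, it is given by (a) with $F' = \cl_N(F \cup \{e\})$. Suppose next that $e = xx' \in A$, where $x \sim s$ and $x' \sim s'$ for some $s,s' \in S$. Then $s \not\sim s'$, so $\tau(ss') \notin F$. An admissible enlargement of $(F,\sim)$ relates $x$ to $x'$ if and only if its flat contains $\tau(ss')$, so the smallest one is given by (a) with $F' = \cl_N(F \cup \{\tau(ss')\})$. In the remaining case, $e = xx'$ and the class of $x$ or of $x'$ is free. The smallest enlargement is then given by (b), applied to these two classes.

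Lemma~\ref{flats} now gives the matroid $M$ and the description of covers. In the smallest flat, $F$ has rank $0$ and each vertex of $U$ is a free class by itself, so $r(M) = m+|U| = r$.
\end{proof}

\begin{claim}
$M \in \cU(\ell)$.
\end{claim}
\begin{proof}[Proof of claim:]
We use \ref{ismatroid} to count the hyperplanes containing a coline $[F,\sim]$. If there is no free class, then $F$ is a coline of $N$ and only (a) applies, giving at most $\ell+1$ hyperplanes. If there is one free class, then $F$ is a hyperplane of $N$ and there are at most $|S| = \ell$ other classes. So (a) gives one hyperplane and (b) gives at most $\ell$. If there are two free classes, then $F = E(N)$ and there is just one other class, so there are three hyperplanes. The claim follows from Lemma~\ref{basic}(\ref{b1}).
\end{proof}

\begin{claim}
$M$ is round.
\end{claim}
\begin{proof}[Proof of claim:]
Suppose that $E = [F_1,\sim_1] \cup [F_2,\sim_2]$. Then any two vertices of $X$ are related by $\sim_1$ or by $\sim_2$; for vertices $s,s' \in S$ this holds because $\tau(ss') \in F_1 \cup F_2$. If $\sim_1$ has more than one class, then $\sim_2$ relates all pairs lying in different classes of $\sim_1$, and so has only one class. We may therefore assume that $\sim_2$ has one class. Then $F_2$ contains the image of $\tau$, so $F_2 = E(N)$ and $[F_2,\sim_2] = E$. Hence $E$ is not the union of two proper flats.
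\end{proof}

Let $F$ be a hyperplane of $N$ that is disjoint from the image of $\tau$, so $F$ relates no two distinct vertices of $S$. For each function $\sigma : U \to S$, the partition of $X$ into the sets $\{s\} \cup \sigma^{-1}(s)$ forms an admissible pair with $F$ and has no free class. It therefore gives a hyperplane of $M$. Different choices of $F$ and $\sigma$ give different hyperplanes, so $h(M) \ge w\ell^{r-m}$.
\end{proof}

\section{The Main Theorems}

Lemmas~\ref{gadget} and~\ref{attach} together give the following general form of Theorem~\ref{main}.

\begin{theorem}\label{param}
Let $q$ be a prime power, and let $m$, $\ell$ and $r$ be integers with $4 \le m \le q$, $2q-m+2 \le \ell \le mq$ and $r \ge m$. There is a round rank-$r$ matroid $M \in \cU(\ell)$ with $h(M) \ge w(q,m)\ell^{r-m}$.
\end{theorem}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{main}]
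For (1) it is enough to find, for each $\ell \ge 40$, values $q$ and $m \le 9$ that satisfy the hypotheses of Theorem~\ref{param} and have $w(q,m) > \ell^m/(\ell-1)$. The table below does this for $\ell \le 255$. Since $\ell^m/(\ell-1)$ increases with $\ell$, the last column need only be checked at the top of each range.
\[
\begin{array}{c|c|c|c|c}
\ell & q & m & w(q,m) \text{ exceeds} & \ell^m/(\ell-1) \text{ is below}\\ \hline
40 \text{ to } 46 & 23 & 8 & 4.56 \cdot 10^{11} & 4.46 \cdot 10^{11}\\
47 \text{ to } 61 & 27 & 9 & 2.15 \cdot 10^{14} & 1.95 \cdot 10^{14}\\
62 \text{ to } 87 & 32 & 9 & 3.59 \cdot 10^{15} & 3.33 \cdot 10^{15}\\
88 \text{ to } 180 & 47 & 9 & 1.59 \cdot 10^{18} & 1.11 \cdot 10^{18}\\
181 \text{ to } 255 & 89 & 9 & 1.20 \cdot 10^{22} & 1.80 \cdot 10^{19}
\end{array}
\]
For $\ell \ge 256$, let $m = 9$ and let $q$ be the power of $2$ with $\ell/4 < q \le \ell/2$. The hypotheses of Theorem~\ref{param} hold. Moreover $q \ge 128$, so $q-8 \ge \frac{15}{16}q > \frac{15}{64}\ell$, and
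\[w(q,9) \ge \frac{(q-8)^{14}}{8!} > \frac{\ell^{14}}{3 \cdot 10^{13}} > \frac{\ell^9}{\ell-1}.\]

For (2), again let $q$ be the power of $2$ with $\ell/4 < q \le \ell/2$, and now let $m = q/16$. Since $q \ge 64$, this is an integer with $m \ge 4$. We have $2q \le \ell < 4q \le mq$ and $\ell/64 < m \le \ell/32 \le r$, so Theorem~\ref{param} applies. Also
\[w(q,m) \ge \left(\tfrac{15}{16}q\right)^{m-3}16^{m-1} = 256(15q)^{m-3} \ge 256(3\ell)^{m-3} \ge 3^m\ell^{m-3}.\]
The matroid $M$ of Theorem~\ref{param} therefore has $h(M) \ge 3^m\ell^{r-3} \ge 3^{\ell/64}\ell^{r-3}$.
\end{proof}

For the second part of Theorem~\ref{general} we glue small examples together, as Brown and Nelson did with the planes of Blokhuis.

\begin{proof}[Proof of Theorem~\ref{general}]
Let $q = 2^n$, where $\ell/4 < q \le \ell/2$. For (1) we have $q > r$, so Lemma~\ref{plain} with $m = r$ gives a matroid in $\cU(\ell)$ with at least
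\[q^{r-2}\binom{q}{r-1} \ge \frac{q^{2r-3}}{(r-1)^{r-1}} \ge (16r)^{-r}\ell^{2r-3}\]
hyperplanes.

For (2), let $\beta = \ell^2/(64\log \ell)$, and note that $1 \le \beta \le q^2/(4n)$. Lemma~\ref{plain} with $m = n+1$ gives a matroid $N \in \cU(\ell)$ of rank $n+1$ and an element $e$ that is avoided by at least
\[\tfrac12 q^{n-1}\left(\frac qn\right)^n = \frac{1}{2q}\left(\frac{q^2}{n}\right)^n \ge \left(\frac{q^2}{4n}\right)^n \ge \beta^n\]
hyperplanes of $N$. Let $j = \lfloor (r-1)/n \rfloor$; this is positive because $r \ge \log\ell \ge n+1$. The parallel connection of $j$ copies of $N$ at $e$ has rank $jn+1$. Choosing a hyperplane that avoids $e$ in each copy, and taking the union, gives a hyperplane of the parallel connection.

Add coloops to obtain a matroid $M$ of rank $r$. Since $U_{2,\ell+2}$ is $3$-connected, $\cU(\ell)$ is closed under parallel connections and direct sums, so $M \in \cU(\ell)$. Finally, $h(M) \ge \beta^{jn} \ge \beta^{r-n} \ge \beta^{r-\log\ell}$.
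\end{proof}

We finish with the upper bound. The first claim in its proof is a fingerprint argument, in the spirit of Kleitman and Winston [\ref{kw}].

\begin{proof}[Proof of Theorem~\ref{upper}]
We use induction on $r = r(M)$, and may assume that $M$ is simple. Let $\delta = \frac{1}{2\ell(\ell+1)}$ and $r_0 = 8\ell(\ell+1)+2(\ell+1)b$. If $r < r_0$, then Lemma~\ref{basic}(\ref{b2}) gives $h(M) \le \ell^{r_0r} \le c^r$. So suppose that $r \ge r_0$; in particular $\delta r \ge 4$ and $r \ge 2(\ell+1)b$.

We will bound the number of colines of $M$. For each coline $K$, fix an enumeration $H_1, \dotsc, H_s$ of the hyperplanes containing $K$. Here $2 \le s \le \ell+1$, these hyperplanes cover $E(M)$, and any two of them intersect in $K$.

\begin{claim}\label{cover}
There is a set $\cY$ of at most $(\ell+1)^{(\ell+1)r}$ sequences $(Y_1, \dotsc, Y_{\ell+1})$ of flats of $M$, such that for each coline $K$ some sequence in $\cY$ has union $E(M)$, and satisfies $Y_i \subseteq H_i$ for $i \le s$ and $Y_i = \varnothing$ for $i > s$.
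\end{claim}
\begin{proof}[Proof of claim:]
Fix an ordering of $E(M)$. Given $K$, start with every $Y_i$ empty, and repeat the following step until the $Y_i$ cover $E(M)$. Take the first element $e$ that lies in no $Y_i$, take the least $i$ with $e \in H_i$, and replace $Y_i$ by $\cl_M(Y_i \cup \{e\})$. The containments $Y_i \subseteq H_i$ are preserved.

Each step raises the rank of one of the $Y_i$, so there are at most $(\ell+1)r$ steps. Record the indices $i$ that are used, and pad the record to a word of length $(\ell+1)r$ over $\{1, \dotsc, \ell+1\}$. The whole process, including the moment at which it stops, can be replayed from this word without knowing $K$. So there are at most $(\ell+1)^{(\ell+1)r}$ possible outcomes.
\end{proof}

\begin{claim}\label{gain}
Let $K$ be a coline, and let $(Y_1, \dotsc, Y_{\ell+1})$ be as in \ref{cover}. There is an index $i \le s$ for which the set $D = H_i \cap \bigcup_{j \ne i} Y_j$ satisfies $D \subseteq K$ and
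\[r(M \con Y_i) + r(M \con D) \le r-\tfrac12\delta r.\]
\end{claim}
\begin{proof}[Proof of claim:]
Let $a_j = r_M(Y_j)$. For each $i \le s$, the flats $Y_j$ with $j \ne i$ cover the cocircuit $E(M)-H_i$, so $\sum_{j \ne i}a_j \ge r-b$. Summing over $i$ gives
\[\sum_{j=1}^s a_j \ge \tfrac{s}{s-1}(r-b) \ge \left(1+\tfrac1\ell\right)(r-b) \ge r+\tfrac{r}{2\ell}.\]
Let $B$ be a basis of $K$, and partition $B$ into sets $B_1, \dotsc, B_s$ with $B_j \subseteq Y_j$. Since $|B| < r$ and $s \le \ell+1$, some $i$ satisfies $a_i-|B_i| \ge \delta r$.

For this $i$ we have $D \subseteq K$, because $H_i \cap Y_j \subseteq H_i \cap H_j = K$ for all $j \le s$ with $j \ne i$. Also $B-B_i \subseteq D$, so $r(M \con D) \le r-|B-B_i| = |B_i|+2$. Hence
\[r(M \con Y_i)+r(M \con D) \le r-a_i+|B_i|+2 \le r-\delta r+2 \le r-\tfrac12\delta r. \qedhere\]
\end{proof}

To specify a coline $K$, we first give the sequence from \ref{cover} and the index $i$ from \ref{gain}. We next give $H_i$, which corresponds to a hyperplane of $M \con Y_i$. These data determine $D$. Lastly we give any other hyperplane $H_j$ containing $K$; since $D \subseteq K$, it corresponds to a hyperplane of $M \con D$. Then $K = H_i \cap H_j$.

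By Lemma~\ref{basic}(\ref{b3}) and \ref{gain}, the matroids $M \con Y_i$ and $M \con D$ are $b$-round members of $\cU(\ell)$ of rank less than $r$. By induction, there are at most $c^{r(M \con Y_i)}$ choices for $H_i$. For each choice that satisfies the inequality in \ref{gain}, there are at most $c^{r(M \con D)} \le c^{r-\delta r/2-r(M \con Y_i)}$ choices for $H_j$. Thus $M$ has at most $(\ell+1)^{(\ell+1)r+1}c^{r-\delta r/2}$ colines.

Every hyperplane contains a coline, and each coline is in at most $\ell+1$ hyperplanes. Since $c^{\delta/2} \ge (\ell+1)^{(\ell+1)^2/\ell} \ge (\ell+1)^{\ell+2}$, we conclude that
\[h(M) \le (\ell+1)^{(\ell+1)r+2}c^{r-\delta r/2} \le (\ell+1)^{(\ell+2)r}c^{r-\delta r/2} \le c^r. \qedhere\]
\end{proof}

\section{References}

\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{bn}
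A. Brown, P. Nelson,
Matroids with no $U_{2,n}$-minor and many hyperplanes,
Adv. in Appl. Math. 100 (2018), 143--147.

\item\label{brylawski}
T. Brylawski,
Modular constructions for combinatorial geometries,
Trans. Amer. Math. Soc. 203 (1975), 1--44.

\item\label{crapo}
H.H. Crapo,
Erecting geometries,
Ann. New York Acad. Sci. 175 (1970), 89--92.

\item\label{dowling}
T.A. Dowling,
A class of geometric lattices based on finite groups,
J. Combin. Theory Ser. B 14 (1973), 61--86.

\item\label{gn}
J. Geelen, P. Nelson,
The number of lines in a matroid with no $U_{2,n}$-minor,
European J. Combin. 50 (2015), 115--122.

\item\label{kw}
D.J. Kleitman, K.J. Winston,
On the number of graphs without $4$-cycles,
Discrete Math. 41 (1982), 167--172.

\item\label{kung}
J.P.S. Kung,
Extremal matroid theory, in: Graph Structure Theory,
Contemp. Math. 147, Amer. Math. Soc., Providence, RI, 1993, 21--61.

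\item\label{nelson}
P. Nelson,
The number of rank-$k$ flats in a matroid with no $U_{2,n}$-minor,
J. Combin. Theory Ser. B 107 (2014), 140--147.

\item\label{oxley}
J.G. Oxley,
Matroid Theory, 2nd ed.,
Oxford University Press, New York, 2011.

\end{list}
\end{document}
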